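\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\title{\vspace{-1cm} Maximizing the number of independent sets in regular graphs of a given order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{PROB}[THM]{Problem}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\maketitle

\begin{abstract}
Granville asked how many independent sets a $d$-regular graph on $n$ vertices can have. The theorem of Kahn and Zhao answers this when $2d$ divides $n$. We treat every even $n\ge 2d$. Up to a number of edges bounded by an absolute constant, the extremal graph is a bipartite graph obtained by running the Euclidean algorithm on $n/2$ and $d$. It is exactly this graph when, for instance, $\gcd(n/2,d)$ is large. For all $n\ge 2d$, even or odd, we also determine the maximum within a factor that tends to $1$ as $d\to\infty$, uniformly in $n$.
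\end{abstract}

\section{Introduction}\label{sec:introduction}

For a graph $G$, write $i(G)$ for the number of its independent sets, including the empty set. In a question first recorded by Alon \cite{A91}, Granville asked how large $i(G)$ can be when $G$ is $d$-regular and has $n$ vertices. Alon suggested that when $2d$ divides $n$, the best graph is a disjoint union of copies of $K_{d,d}$. Kahn \cite{K01} proved this for bipartite graphs and Zhao \cite{Z10} for all graphs, by showing that
\begin{equation}\label{eq:KZ}
 i(G)\le (2^{d+1}-1)^{n/2d}.
\end{equation}
This inequality has been extended in many directions \cite{DJPR17,GT04,SSSZ19}. It is attained only when $2d$ divides $n$, however, and so it leaves Granville's question open for all other orders.

When regularity is weakened to a minimum degree condition, the corresponding question has been answered for every order. Cutler and Radcliffe \cite{CR14} did this for $i(G)$. For independent sets of a fixed size $t\ge3$, Gan, Loh and Sudakov \cite{GLS15} settled the case of minimum degree at most $n/2$, and Chase \cite{C20} proved their conjecture on the remaining range. The complement of the extremal graph in these theorems is a union of equal cliques, together with one smaller clique that holds the leftover vertices. A regular graph has no such place to put them.

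Regular versions of the Gan--Loh--Sudakov problem have been studied for cliques of a fixed size \cite{CJK23,CGLTY26}. For $i(G)$, the closest result we know is the stability theorem of Davies, Jenssen, Perkins and Roberts \cite{DJPR18}. It implies that all but $C(d)$ vertices of an extremal graph lie in copies of $K_{d,d}$, but says nothing about the others. Zhao's survey \cite{Z17} sets the non-divisible case aside, remarking that the extremal graphs probably depend on number-theoretic conditions and that no clean set of examples is known.

\begin{PROB}
Given $n\ge 2d$ with $nd$ even, which $d$-regular graphs on $n$ vertices have the most independent sets?
\end{PROB}

We show that for even $n$ the answer is governed by the Euclidean algorithm. For $N\ge d\ge0$, define a $d$-regular bipartite graph $E(N,d)$ with two parts of size $N$ as follows.
\begin{itemize}
\item $E(N,0)$ has no edges.
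\item If $N\ge 2d>0$, then $E(N,d)$ is the disjoint union of $K_{d,d}$ and $E(N-d,d)$.
\item If $N<2d$, then $E(N,d)$ is the bipartite complement of $E(N,N-d)$.
\end{itemize}
The degrees that occur in this recursion are $d$ and the successive remainders in the Euclidean algorithm for $(N,d)$. For example, $E(7,3)$ is the union of $K_{3,3}$ and the $3$-dimensional cube.

\begin{THM}\label{thm:main}
There is an absolute constant $C$ such that for all $N\ge d\ge1$, every $d$-regular graph on $2N$ vertices with the maximum number of independent sets differs from a copy of $E(N,d)$ in at most $C$ edges. If $d\ge C$ and no remainder in the Euclidean algorithm for $(N,d)$ lies strictly between $2$ and $C$, then $E(N,d)$ is the unique extremal graph.
\end{THM}

The last condition holds, for instance, when $\gcd(N,d)\ge C$, and when $d>C$ and $N\equiv\pm1\pmod d$. At the other extreme, if $N$ and $d$ are consecutive Fibonacci numbers, the recursion has depth of order $\log d$, and all but boundedly many of its levels are forced.

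Odd orders occur only when $d$ is even. For these we do not identify the extremal graphs, but we do find the asymptotic value of the maximum.

\begin{THM}\label{thm:asymptotic}
Let $n\ge 2d$ with $nd$ even, and write $\lfloor n/2\rfloor=md+s$ with $0\le s<d$. As $d\to\infty$, uniformly in $n$, the maximum of $i(G)$ over $d$-regular graphs on $n$ vertices is
\[
 (1+o(1))\,(2^{d+1}-1)^m\,2^s\cdot
 \begin{cases} 1+2^{s-d-1} & \text{if $n$ is even,}\\ 1+2^{s-d} & \text{if $n$ is odd.}\end{cases}
\]
\end{THM}

\section{Proof}

We first fix some notation. The neighborhood of a vertex or set is denoted by $\Gamma(\cdot)$, the number of edges inside a set $W$ by $e(W)$, and disjoint union by $+$. Asymptotic notation refers to $d\to\infty$ and is uniform in all other parameters. Whenever a $d$-regular graph on $2N$ or $2N+1$ vertices is under discussion, with $N\ge d\ge1$, we write
\[
 N=md+s\quad(0\le s<d),\qquad j=d-s,\qquad \Lambda=(2^{d+1}-1)^m\,2^s .
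\]

Each bipartite graph $G$ comes with two parts of equal size $N$, and $\overline G$ is its bipartite complement. A \emph{biclique} is a pair of nonempty sets, one in each part, with all edges present between them. Let $b(G)$ be the number of bicliques. An independent set either lies in one part or is a biclique of $\overline G$, so
\begin{equation}\label{eq:dual}
 i(G)=2^{N+1}-1+b(\overline G).
\end{equation}
The deep levels of the recursion can have an exponentially small relative effect on $i(G)$. We reach them by using \eqref{eq:dual} to alternate between maximizing $i$ and maximizing $b$. The following statement supplies the step at each level.

\begin{PROP}\label{prop:main}
There is a constant $d_0$ such that the following hold for all $d\ge d_0$.
\begin{enumerate}
\item[(a)] If $N\ge d$, every graph that maximizes $i$ among $d$-regular graphs on $2N$ vertices is bipartite.
\item[(b)] If $N\ge 2d$, every graph that maximizes $i$ or $b$ among $d$-regular bipartite graphs on $2N$ vertices has $K_{d,d}$ as a component.
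\end{enumerate}
\end{PROP}

We will use the weighted form of \eqref{eq:KZ}, proved in \cite{GT04,Z10}, and a consequence of the stability theorem in \cite{DJPR18}. Let $Z_G(\lambda)=\sum_I\lambda^{|I|}$, where the sum is over the independent sets of $G$.

\begin{THM}\label{thm:known}
If $G$ is $d$-regular on $n$ vertices, then $Z_G(\lambda)\le(2(1+\lambda)^d-1)^{n/2d}$ for all $\lambda>0$. Moreover, for each $d\ge2$ there is $\kappa_d>0$ such that $i(G)\le e^{-\kappa_d n}(2^{d+1}-1)^{n/2d}$ whenever no component of $G$ is $K_{d,d}$.
\end{THM}

Call a $d$-regular graph on $n$ vertices \emph{nearly extremal} if $i(G)\ge\frac13(2^{d+1}-1)^{n/2d}$. Deleting a component $K_{d,d}$ preserves this property. Every graph with $i(G)\ge\Lambda$ has it, because $(2^{d+1}-1)^{n/2d}\le 2^{3/2}\Lambda$.

\begin{LEMMA}\label{lem:basic}
Let $G$ be a $d$-regular bipartite graph on $2N$ vertices.
\begin{enumerate}
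\item[(i)] $b(G)\le\frac Nd(2^d-1)^2$. If no component is $K_{d,d}$, then $b(G)\le\frac Nd\big((2^d-1)^2-1\big)$.
\item[(ii)] $b(E(N,d))\ge(m-1)(2^d-1)^2+2(2^d-1)(2^s-1)$.
\item[(iii)] $i(E(N,d))\ge\Lambda$ and $i(E(N,d))\ge(1+2^{-j-1}-o(1))\Lambda$.
\item[(iv)] If $m=1$ and $s\ge1$, then $b(G)\le(2^{1-j}+o(1))4^d$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
For (i), share each biclique equally among its edges. Each of the $Nd$ edges receives at most
\[
 \sum_{p,q\ge1}\frac1{pq}\binom{d-1}{p-1}\binom{d-1}{q-1}=\frac{(2^d-1)^2}{d^2}.
\]
The term $p=q=d$ is absent if the edge lies in no $K_{d,d}$.

Parts (ii) and (iii) are clear if $s=0$. Otherwise $E(N,d)=(m-1)K_{d,d}+E(d+s,d)$, and the complement of $E(d+s,d)$ is $K_{s,s}+E(d,s)$. This complement has at least $(2^{s+1}-1)(2^{d+1}-1)$ independent sets and at least $(2^s-1)^2$ bicliques. Now apply \eqref{eq:dual}.

For (iv), the graph $\overline G$ is $s$-regular, so \eqref{eq:KZ} gives $i(\overline G)\le(2^{s+1}-1)^{(d+s)/s}\le2^{d+s+1+d/s}$. If $j\le\sqrt d$, this is $(4+o(1))2^{d+s}$, and \eqref{eq:dual} finishes the proof. If $j>\sqrt d$, then $i(\overline G)=o(4^d)$, by the first bound when $s=1$ and by the second when $s\ge2$.
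\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:main}]
Suppose first that $1\le d<d_0$. Let $G$ be $d$-regular on $2N$ vertices, and assume that $i(G)\ge i(E(N,d))$, or that $G$ is bipartite and $b(G)\ge b(E(N,d))$. Let $G_0$ be the union of its components other than $K_{d,d}$. In the first case $G_0$ is nearly extremal, and Theorem \ref{thm:known} bounds its order. In the second, Lemma \ref{lem:basic} gives
\[
 (N/d-2)(2^d-1)^2\le b(G)\le (N/d)(2^d-1)^2-|V(G_0)|/2d,
\]
which again bounds its order. Hence $G$ differs from a copy of $E(N,d)$ in a bounded number of edges.

Now let $d\ge d_0$, so that an extremal graph is bipartite. Call a regular bipartite graph \emph{optimal} if it maximizes $i$ or $b$ among bipartite graphs of its order and degree. By \eqref{eq:dual}, the complement of an optimal graph is optimal. So is the result of deleting a component, since $i$ is multiplicative and $b$ is additive over components.

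We can therefore follow the definition of $E(N,d)$. When $N<2d$ we take the complement, and when $N\ge2d$ and $d\ge d_0$ we delete the copy of $K_{d,d}$ provided by Proposition \ref{prop:main}. We stop on reaching degree $0$, or a degree less than $d_0$ with $N\ge2d$. The first paragraph applies to what remains, and retracing the steps does not change the number of edges in which the two graphs differ.

For the uniqueness statement, it remains to check that the optimal graphs of degree at most $2$ are the graphs $E(N,d)$. Only degree $2$ needs an argument. There $b$ equals $4N$ plus the number of $4$-cycles. Also $i(C_\ell)$ is the Lucas number $L_\ell$, and we have $L_4L_{\ell-4}=L_\ell+L_{\ell-8}>L_\ell$ for $\ell\ge8$, and $L_6^2<L_4^3$. So in both problems the optimum consists of $4$-cycles and at most one $6$-cycle.
\end{proof}

We prove Proposition \ref{prop:main} first for bicliques, where the count is local.

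\begin{LEMMA}\label{lem:bicliques}
Let $d$ be large and $N\ge2d$. If $G$ is a $d$-regular bipartite graph on $2N$ vertices with no component $K_{d,d}$, then $b(G)<b(E(N,d))$.
\end{LEMMA}

\begin{proof}
If $s=0$, this follows from Lemma \ref{lem:basic}(i). So let $s\ge1$, and suppose for a contradiction that $b(G)\ge b(E(N,d))$. Then
\begin{equation}\label{eq:btarget}
 b(G)\ge(m-1+2^{1-j}-o(m))4^d .
\end{equation}
For an edge $e=uv$, call a nonadjacent pair in $\Gamma(u)\times\Gamma(v)$ \emph{missing}. Let $\pi(e)$ be the probability that a uniformly random subset of $\Gamma(u)\cup\Gamma(v)$ contains no missing pair. Then $e$ lies in $\pi(e)4^{d-1}$ bicliques. By Chernoff's bound, only $o(4^d/d^2)$ of them have a side smaller than $d/2-d^{2/3}$. Sharing each biclique among its edges gives
\begin{equation}\label{eq:pi}
 b(G)\le\frac{4^d}{d^2}\sum_e(\pi(e)+o(1)).
\end{equation}
Every edge has a missing pair, so $\pi(e)\le3/4$. Comparing with \eqref{eq:btarget} gives $m\le7$.

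Put $K=d^{0.1}$, and call a biclique a \emph{core} if both sides have at least $d-K$ vertices. If $\pi(e)\ge1/d$, a maximal matching of missing pairs has size $O(\log d)$, and deleting its vertices shows that $e$ lies in a core. Choose a maximal family of vertex-disjoint cores $(S_1,T_1),\dots,(S_k,T_k)$, and note that $k\le m+1$.

Let $S_i^+$ be the set of vertices with at least $d-\sqrt d$ neighbors in $T_i$, and define $T_i^+$ symmetrically. These sets are pairwise disjoint. Counting the edges at $T_i$ gives
\[
 |S_i^+\setminus S_i|\,(d-\sqrt d)\le(d-|S_i|)\,d .
\]
Since $d-|S_i|\le K$, it follows that $|S_i^+|\le d$, and likewise $|T_i^+|\le d$. Set $\delta_i=2d-|S_i^+|-|T_i^+|$, so that $0\le\delta_i\le2K$.

Any core $(S,T)$ meets some $(S_i,T_i)$. As all degrees equal $d$, this forces $|S\cap S_i|\ge d-2K$ and $|T\cap T_i|\ge d-2K$. Hence $S\subseteq S_i^+$ and $T\subseteq T_i^+$. If $e=uv$ lies in this core, then $\Gamma(u)\cup\Gamma(v)$ has at least $\delta_i$ vertices outside $S_i^+\cup T_i^+$, and each of them is in at least $\sqrt d-2K$ missing pairs. Thus $\pi(e)\le2^{-\delta_i}+o(1)$. At most $d^2$ edges join $S_i^+$ to $T_i^+$, so \eqref{eq:pi} yields
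\[
 b(G)\le\Big(\sum_{i=1}^k w_i+o(1)\Big)4^d,\qquad\text{where } w_i=\min\{3/4,\,2^{-\delta_i}\}.
\]
To contradict \eqref{eq:btarget}, we show that
\begin{equation}\label{eq:wsum}
 \sum_i w_i\le m-1+2^{1-j}-\tfrac18 .
\end{equation}
This is immediate if $k\le m-1$, so assume $k\ge m$.

Take any $m$ of the cores, and let $\delta$ be the sum of their $\delta_i$. We claim that $\delta\ge j$. Write $\delta=\delta'+\delta''$, where $\delta'=\sum(d-|S_i^+|)$ over these cores. Deleting the corresponding sets $S_i^+$ and $T_i^+$ leaves parts $W'$ and $W''$ of sizes $s+\delta'$ and $s+\delta''$. At most $2K\sqrt d+K^2=o(d)$ pairs in $S_i^+\times T_i^+$ are nonadjacent, so $T_i^+$ receives at most $d(d-|S_i^+|)+o(d)$ edges from $W'$. Counting the edges at $W'$ now gives
\[
 (s+\delta')(s+\delta'')\ge d(s+\delta')-d\delta'-o(d).
\]
As $\delta'\delta''=o(d)$, this says $s(j-\delta)\le o(d)$. If $\delta<j$, then $s=o(d)$, so $j-\delta\ge d/2$, which contradicts $s\ge1$. This proves the claim.

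It follows that for these $m\ge2$ cores,
\begin{equation}\label{eq:loss}
 \sum(1-w_i)\ge\tfrac54-2^{-j}.
\end{equation}
Indeed, if only one $\delta_i$ is positive, it contributes at least $1-2^{-j}$, and another core contributes $1/4$. If exactly two are positive, say $x$ and $y$, use $2^{-x}+2^{-y}\le\frac34+2^{-x-y}$. If three or more are positive, the sum is at least $3/2$.

For $k=m$, inequality \eqref{eq:loss} gives \eqref{eq:wsum}. For $k=m+1$, let $\delta_1$ be the largest $\delta_i$, and apply \eqref{eq:loss} to the other cores. This gives \eqref{eq:wsum} if $\delta_1\ge\min\{j,3\}$. Otherwise we use $\sum_{i=1}^{k}\delta_i\ge2j$, which holds by disjointness and rules out $j=1$. If $j=2$, at least four of the $\delta_i$ equal $1$, so $\sum(1-w_i)\ge2$. If $j\ge3$, all $\delta_i$ are at most $2$, so $\sum(1-w_i)\ge\frac38\sum\delta_i\ge\frac94$. Both bounds imply \eqref{eq:wsum}.
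\end{proof}

We turn to independent sets. The plan is to read the structure of a nearly extremal graph from its random independent sets. Our first tool comes from the H\"older-type proof of \eqref{eq:KZ} given by Lubetzky and Zhao \cite{LZ15}. It uses Zhao's inequality $i(F)^2\le i(F\times K_2)$ from \cite{Z10}, where $F\times K_2$ is the bipartite double cover. It also uses Finner's inequality \cite{F92}: if $f_1,\dots,f_r$ are nonnegative functions of independent random variables, and each variable affects at most $d$ of them, then $\Ex\prod f_i\le\prod(\Ex f_i^d)^{1/d}$.

From now on $d$ is large, and $I$ denotes a uniformly random independent set unless stated otherwise.

\begin{LEMMA}\label{lem:avoid}
If $G$ is nearly extremal and $U$ is a set of at most $d^3$ vertices, then
\[
 \Pb(I\cap U=\emptyset)\le4\cdot2^{-|U|/d}.
\]
\end{LEMMA}

\begin{proof}
Let $F=G-U$ and $Q=(2^{d+1}-1)/4^d$. Choose a uniformly random subset $A$ of one part of $F\times K_2$. For $v$ in the other part, let $f_v=1$ if $\Gamma(v)\cap A=\emptyset$, and $f_v=1/2$ otherwise. Then $i(F\times K_2)=4^{|V(F)|}\,\Ex\prod_v f_v$.

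Let $\xi$ equal $1$ with probability $2^{-d}$ and $1/2$ otherwise. If $v$ has degree $r\le d$, then
\[
 \Ex f_v^d=2^{-r}+2^{-d}-2^{-r-d}=\Ex\xi^r\le(\Ex\xi^d)^{r/d}=Q^{r/d}.
\]
The inequalities of Finner and Zhao therefore give $i(F)\le2^{|V(F)|}Q^{e(F)/d^2}$. Since $e(F)\ge nd/2-d|U|$, we obtain
\[
 i(F)\le(2^{d+1}-1)^{n/2d}\,(2-2^{-d})^{-|U|/d}.
\]
Now divide by $i(G)$.
\end{proof}

Call a vertex \emph{free} if it has no neighbor in $I$, and \emph{blocked} otherwise. An edge is \emph{defective} if its ends are both free or both blocked. The next lemma says that the partition into free and blocked vertices is almost a bipartition. Its local step uses the conditioning from the occupancy method of \cite{DJPR17}.

\begin{LEMMA}\label{lem:defect}
If $G$ is nearly extremal on $n$ vertices, the expected number of defective edges is $O(d\tau)$, where $\tau=1+nd(2/3)^{d/4}$.
\end{LEMMA}

\begin{proof}
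In this proof, choose $I$ with probability proportional to $\lambda^{|I|}$, where $1/2\le\lambda\le1$. Let $V_I$ be the set of free vertices. Let $f$ and $g$ be the expected numbers of edges with both ends free and with both ends blocked, and put $\phi(\lambda)=n/2-\Ex|V_I|$. By regularity, $d\phi=g-f$.

Fix a vertex $v$, and condition on the part of $I$ outside $\Gamma(v)\cup\{v\}$. Let $L$ be the graph induced by the neighbors of $v$ that this part does not block. Put $y=|V(L)|$ and $z=\lambda+Z_L(\lambda)$. The conditional expected numbers of edges at $v$ with both ends free and with both ends blocked are, respectively,
\[
 \frac yz\qquad\text{and}\qquad\frac1z\sum_{J\ne\emptyset}\lambda^{|J|}\big(d-y+|\Gamma_L(J)|\big),
\]
where $J$ ranges over the independent sets of $L$. There are three cases.
\begin{itemize}
\item If $y\le d/2$, the singletons contribute at least $yd/4$ to the sum.
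\item If $L$ has at least $d/4$ isolated vertices, then $y/z\le d(2/3)^{d/4}$.
\item Otherwise $L$ has more than $d/4$ non-isolated vertices. Each pair of them contributes at least $1/4$ to the sum, through a singleton if they are adjacent and as a set $J$ if they are not. So the sum is at least $d^2/200\ge yd/200$.
\end{itemize}
Summing over $v$ gives $f\le200g/d+\tau$. Together with $d\phi=g-f$, this yields
\begin{equation}\label{eq:fg}
 g\le2d\phi+2\tau,\qquad f\le400\phi+2\tau .
\end{equation}
It remains to show that $\phi(1)=O(\tau)$.

Let $p=\lambda/(1+\lambda)$. A vertex lies in $I$ with probability $p$ given that it is free. Two nonadjacent vertices both lie in $I$ with probability $p^2$ given that both are free. Hence $\Ex|I|=p\,\Ex|V_I|$ and
\[
 \Var|I|=p^2\Var|V_I|+p(1-p)\Ex|V_I|-2p^2f .
\]
Since $\lambda\frac{d}{d\lambda}\Ex|I|=\Var|I|$, we get $-\lambda\phi'=p\Var|V_I|-2pf$. So $\phi'\le2f\le800(\phi+\tau)$ by \eqref{eq:fg}.

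Next, $(\ln Z_G)'=\Ex|V_I|/(1+\lambda)$. Using Theorem \ref{thm:known} at $\lambda=1/2$ and near extremality at $\lambda=1$, we find
\[
 \int_{1/2}^1\frac{\phi(\lambda)}{1+\lambda}\,d\lambda
 =\frac n2\ln\frac43-\ln\frac{Z_G(1)}{Z_G(1/2)}\le\ln3+n2^{-d}\le2\tau .
\]
Thus $\phi(\lambda)\le7\tau$ for some $\lambda\in[1/2,1]$. The function $(\phi+\tau)e^{-800\lambda}$ is nonincreasing, so $\phi(1)=O(\tau)$.
\end{proof}

These two lemmas together bound the part of $G$ that lies outside the copies of $K_{d,d}$.

\begin{LEMMA}\label{lem:order}
A nearly extremal graph with no component $K_{d,d}$ has at most $d^{10}$ vertices.
\end{LEMMA}

\begin{proof}
Suppose that $n>d^{10}$. Call a vertex \emph{safe} if it lies in a defective edge with probability at most $d^{-2}$. By Lemma \ref{lem:defect}, all but $O(d^3\tau)=o(n)$ vertices are safe. We can therefore greedily choose $4d$ edges with safe ends and pairwise distances at least $5$.

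With probability at least $1-8/d$, none of their ends lies in a defective edge. In that case each chosen edge has an end $w$ whose neighbors are all free, which means that $I$ avoids $\Gamma(\Gamma(w))$. This set has at least $d+1$ vertices, as otherwise $w$ would lie in a component $K_{d,d}$. The sets belonging to different chosen edges are disjoint. Applying Lemma \ref{lem:avoid} to $d+1$ vertices from each, and summing over the choices of ends, gives
\[
 1-8/d\le2^{4d}\cdot4\cdot2^{-4(d+1)}=1/4,
\]
a contradiction.
\end{proof}

We now split the graph into almost bipartite clusters, by sampling several independent sets and grouping the vertices that behave alike in all of them.

\begin{LEMMA}\label{lem:structure}
Let $G$ be nearly extremal with $n\le d^{10}$. Then $V(G)$ can be partitioned into a set $Y$ and $2k$ nonempty sets, called \emph{sides}, which are matched into $k$ pairs of \emph{partners}, so that the following hold. Here $X$ is the set of edges of $G-Y$ that do not join two partner sides.
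\begin{enumerate}
\item[(i)] $|Y|\le2d^{0.3}$, $|X|\le d^{1.1}$, and every vertex lies in at most $d^{0.8}$ edges of $X$.
\item[(ii)] $|X|/d\ge kd-n/2-o(1)$.
\item[(iii)] Let a \emph{phase} $\sigma$ be a choice of one side from each pair. Call the vertices of the chosen sides \emph{active}, and let $W_\sigma$ be the set of vertices with at most $d^{0.8}$ active neighbors. With probability $1-o(1)$, we have $I\subseteq W_\sigma$ for some $\sigma$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
Put $\chi_I(v)=1$ if $v$ is free and $\chi_I(v)=-1$ otherwise. Take $R=\lceil d^{0.05}\rceil$ independent samples $I_1,\dots,I_R$. Since $\tau\le2$, Lemma \ref{lem:defect} and a union bound show that with high probability the samples have two properties.
\begin{itemize}
\item At most $d^{1.1}$ edges are defective in at least one sample.
\item For all vertices $u,v$ and each sign $\varepsilon$, if $\chi_{I_r}(u)=\varepsilon\chi_{I_r}(v)$ for all $r$, then
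\begin{equation}\label{eq:alike}
 \Pb\big(\chi_I(u)\ne\varepsilon\chi_I(v)\big)\le d^{-0.01}.
\end{equation}
\end{itemize}
Fix such samples. Group the vertices by the vector $(\chi_{I_r}(v))_{r\le R}$, and pair the classes with opposite vectors. At most $d^{1.1}$ edges fail to join paired classes. Let $Y$ consist of the vertices that lie in more than $d^{0.8}$ such edges, and let the sides be the nonempty sets that remain when $Y$ is removed from the classes. This gives (i). Each vertex of a side $S$ has at least $d-2d^{0.8}$ neighbors in its partner $S'$, which in particular is nonempty.

For (ii), let $\Sigma=\sum_S\max\{d-|S|,0\}$. Each vertex of $S'$ has at least $d-|S|$ neighbors outside $S$, so
\[
 \sum_S|S'|\max\{d-|S|,0\}\le2|X|+d|Y| .
\]
This first gives $\Sigma=O(d^{0.3})$. Hence every side has at least $d-O(d^{0.3})$ vertices, and the left side is at least $d\Sigma-O(d^{0.6})$. Since $\Sigma\ge2kd-n+|Y|$, part (ii) follows.

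For (iii), call the union of two partners $A,B$ a \emph{cluster}, and note that $|A|=(1+o(1))|B|$. Call the cluster \emph{large} if it has at least $3d$ vertices. We claim that there are at most nine large clusters, and that each has fewer than $200d$ vertices.

Put $\theta=(d-2d^{0.8})/|A|$. If $t$ vertices of $A$ are chosen independently at random, their neighborhoods cover on average at least $|B|\big(t\theta-\binom t2\theta^2\big)$ vertices of $B$. So in a large cluster, each side contains two vertices whose neighborhoods cover at least $1.3d$ vertices of the other side. In a cluster of size at least $200d$, ten vertices suffice to cover $9d$. For any bounded number of clusters, \eqref{eq:alike} shows that with probability $1-o(1)$, in each cluster one of the two selected sets is entirely free, and $I$ then avoids the vertices it covers. By Lemma \ref{lem:avoid}, ten large clusters would give $1-o(1)\le2^{10}\cdot4\cdot2^{-13}$, and one cluster of size at least $200d$ would give $1-o(1)\le2\cdot4\cdot2^{-9}$. This proves the claim.

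Given $I$, split each cluster $A\cup B$ into two pieces. One consists of the free vertices of $A$ and the blocked vertices of $B$, and the other consists of the rest. With probability $1-o(1)$, at most $d^{1.1}$ edges are defective, and the smaller piece of every cluster has fewer than $1.5d$ vertices. The latter is automatic for clusters that are not large, and follows from \eqref{eq:alike} and Markov's inequality for the large ones. Assume that both events occur.

Call a vertex \emph{clean} if it lies in at most $d^{0.9}$ defective edges. All but at most $2d^{0.2}$ vertices are clean. A non-defective edge between partner sides stays within a piece. So a piece containing a clean vertex contains $(1-o(1))d$ of its neighbors in the partner side, one of which is again clean. Such a piece has at least $(2-o(1))d$ vertices, and hence the smaller pieces contain no clean vertex.

In each cluster, make active the side that is free within the larger piece. Then at most $2d^{0.2}$ active vertices are blocked. All neighbors of a vertex of $I$ are blocked, so $I\subseteq W_\sigma$ for this phase.
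\end{proof}

Counting the independent sets phase by phase gives the upper bound in Theorem \ref{thm:asymptotic}, together with the structural information we need.

\begin{LEMMA}\label{lem:count}
Let $G$ be $d$-regular on $n\ge2d$ vertices, with $i(G)\ge\Lambda$. Then $i(G)/\Lambda$ is at most $1+2^{-j}+o(1)$ if $n$ is odd, and at most $1+2^{-j-1}+o(1)$ if $n$ is even. If $n$ is even and $G$ is not a bipartite graph with $m$ components, then $i(G)/\Lambda\le\frac9{10}+2^{-j-1}+o(1)$.
\end{LEMMA}

\begin{proof}
Deleting a component $K_{d,d}$ changes neither the hypothesis nor the conclusion, provided that $2d$ vertices remain. By Lemma \ref{lem:order} we may therefore assume $n\le d^{10}$, and then $\Lambda=(1-o(1))2^{N+m}$.

Apply Lemma \ref{lem:structure}. Parts (i) and (ii) give $k\le m+1$. Put $w(\sigma)=2^{-N}i(G[W_\sigma])$, so that part (iii) gives $i(G)\le(1+o(1))2^N\sum_\sigma w(\sigma)$. Let $h$ be the number of phases for which both $W_\sigma$ and its complement are independent. Set
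\[
 \varepsilon=n/2-N,\qquad \rho=2^{2\varepsilon-j},\qquad
 \gamma=\begin{cases}4/5&\text{if $n$ is even,}\\1&\text{if $n$ is odd.}\end{cases}
\]
We will prove that
\begin{equation}\label{eq:phases}
 \sum_\sigma w(\sigma)\le2^m\big(\gamma+\rho/2+o(1)\big)+h/5 .
\end{equation}
This suffices. The set $W_\sigma\setminus Y$ consists exactly of the active vertices, so the sets $W_\sigma$ are distinct. Thus $h=0$ unless $G$ is bipartite, in which case $n$ is even and $h\le2^c$, where $c\le m$ is the number of components.

Fix $\sigma$, and write $W=W_\sigma$ and $W^c=V(G)\setminus W$. Regularity gives
\[
 |W|=n/2+\big(e(W)-e(W^c)\big)/d .
\]
The graph $G[W]$ has maximum degree at most $2d^{0.8}$, so its matching number $\nu$ satisfies $e(W)\le4d^{0.8}\nu$. Therefore
\begin{equation}\label{eq:weight}
 w(\sigma)\le2^{|W|-N}(3/4)^\nu\le2^{\varepsilon-e(W^c)/d}(4/5)^\nu .
\end{equation}
If $e(W)\ge d/2$, this is $o(1)$. Otherwise $|W|\le N$, so in either case $w(\sigma)\le1$. If $n$ is even and $\sigma$ is not counted by $h$, then $\nu\ge1$ or $|W|\le N-1$, and so $w(\sigma)\le4/5$. Hence
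\begin{equation}\label{eq:gamma}
 w(\sigma)\le\gamma+\tfrac15\,\mathbf 1[\sigma\text{ is counted by }h].
\end{equation}
This proves \eqref{eq:phases} when $k\le m$.

Now let $k=m+1$. Then $|X|/d\ge j-\varepsilon-o(1)\ge1/2-o(1)$. Let $x_0,x_1,x_2$ be the fractions of the edges of $X$ that have $0$, $1$ and $2$ active ends in the phase $\sigma$. Passing to the opposite phase $-\sigma$ exchanges $x_0$ and $x_2$. Let $h_\sigma$ be the number of phases among $\sigma,-\sigma$ that are counted by $h$. We claim that
\begin{equation}\label{eq:pair}
 w(\sigma)+w(-\sigma)\le2\gamma x_1+\rho(1-x_1)+h_\sigma/5+o(1).
\end{equation}

If $x_2\ge d^{-0.1}$, then $\nu\to\infty$, so $w(\sigma)=o(1)$ by \eqref{eq:weight}. Likewise $w(-\sigma)=o(1)$ if $x_0\ge d^{-0.1}$. So \eqref{eq:pair} is trivial when both of these hold, and it follows from \eqref{eq:gamma} when neither does. In the remaining case we may assume $x_2<d^{-0.1}\le x_0$. Then $w(-\sigma)=o(1)$ and $x_1=1-x_0-o(1)$. Since $e(W^c)\ge x_0|X|$, inequality \eqref{eq:weight} and convexity give
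\[
 w(\sigma)\le2^{\varepsilon-x_0(j-\varepsilon)}+o(1)\le(1-x_0)2^\varepsilon+x_0\rho+o(1).
\]
As $2^\varepsilon\le2\gamma$, the claim follows.

An edge of $X$ either joins two different clusters or lies inside a side. It therefore has exactly one active end in at most half of the phases, so the average of $x_1$ is at most $1/2$. Since $\rho\le2\gamma$, summing \eqref{eq:pair} over the $2^m$ pairs of opposite phases gives \eqref{eq:phases}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
Lemma \ref{lem:count} gives the upper bound, and Lemma \ref{lem:basic}(iii) gives the lower bound for even $n$. Let $n$ be odd, so that $d$ is even. In the component $E(d+s,d)$ of $E(N,d)$, let $S$ be the vertex set of a component $K_{s,s}$ of its complement, with $S=\emptyset$ if $s=0$. Removing $S$ leaves a $j$-regular bipartite graph with parts of size $d$, which has a perfect matching. Delete $d/2$ edges of this matching, and join a new vertex to their ends.

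The result is $d$-regular on $n$ vertices. The modified component keeps all of its independent sets and gains at least $4^s$ more, namely the subsets of $S$ together with the new vertex. The whole graph thus has at least $(1+2^{-j}-o(1))\Lambda$ independent sets.
\end{proof}

By Lemma \ref{lem:count}, an extremal graph of even order has $m$ bipartite components. It remains to show that the leftover vertices all belong to one of them.

\begin{LEMMA}\label{lem:merge}
Let $s_1\ge s_2\ge1$ and $s=s_1+s_2<d$. If $G_1$ and $G_2$ are $d$-regular bipartite graphs with parts of size $d+s_1$ and $d+s_2$, then
\[
 i(G_1)\,i(G_2)<i(K_{d,d})\,i(E(d+s,d)).
\]
\end{LEMMA}

\begin{proof}
Put $x=2^{-d-1}$, $\beta_r=(b(\overline{G_r})-1)/2^{s_r}$ for $r=1,2$, and $\beta=(b(E(d+s,s))-1)/2^s$. By \eqref{eq:dual}, we must prove that $(1+x\beta_1)(1+x\beta_2)<(1-x)(1+x\beta)$. With $\psi(t)=(2^t-1)^2/(t2^t)$, Lemma \ref{lem:basic} gives
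\[
 \beta_r\le(d+s_r)\psi(s_r),\qquad \lfloor d/s\rfloor\, s\,\psi(s)-1\le\beta\le(d+s)\psi(s).
\]
In particular $x\beta_1$ and $x\beta$ are less than $1$, so it is enough to show that
\begin{equation}\label{eq:merge}
 \beta_1+(1+x\beta_1)\beta_2+2\le\beta .
\end{equation}

Suppose first that $s\le d/100$. We have $\psi(1)=1/2$, $\psi(2)=9/8$ and $\psi(3)=49/24$. Also $\psi(t+1)/\psi(t)>2t/(t+1)$, so this ratio is at least $3/2$ for every $t\ge1$. It follows that $\psi(s_1)+\psi(s_2)\le\frac{11}{12}\psi(s)$, on considering separately the cases $s_2\ge2$, $s_1>s_2=1$ and $s_1=s_2=1$. Since $x\beta_1=o(1)$, $\beta_r\le1.01\,d\,\psi(s_r)$ and $\beta\ge0.99\,d\,\psi(s)-1$, inequality \eqref{eq:merge} holds.

Now suppose that $s>d/100$. Then $s_1>d/200$, so $\beta_2\le(d+1)2^{s_2}=o(2^s)$. For $d/200\le t<d$, define
\[
 c(t)=\begin{cases}d/t+1&\text{if $t$ divides $d$,}\\[2pt]
 \lfloor d/t\rfloor+2^{\,1+d-t\lceil d/t\rceil}&\text{otherwise.}\end{cases}
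\]
By Lemmas \ref{lem:basic} and \ref{lem:bicliques}, the maximum of $b$ over $t$-regular bipartite graphs with parts of size $d+t$ is $(c(t)+o(1))4^t$, and $E(d+t,t)$ attains this asymptotically. Thus $\beta_1\le(c(s_1)+o(1))2^{s_1}$ and $\beta=(c(s)+o(1))2^s$. So \eqref{eq:merge} follows whenever
\begin{equation}\label{eq:ratio}
 c(s_1)\le\tfrac{16}{17}\,2^{s_2}c(s).
\end{equation}

Let $q=\lfloor d/s\rfloor$, so that $c(s)\ge q\ge1$. If $s_2\ge9$, then \eqref{eq:ratio} holds because $c(s_1)\le201$. If $s_2\le8$, then $c(s_1)\le q+2$, which gives \eqref{eq:ratio} unless $s_2=1$ and $q\le2$. Assume the latter.
\begin{itemize}
\item If $d\le(q+1)s_1-2$, then $c(s_1)\le q+1/2$, and \eqref{eq:ratio} holds.
\item If $d\ge(q+1)s_1-1$ and $q=2$, then $c(s_1)\le4$ and $c(s)\ge17/8$, and \eqref{eq:ratio} holds.
\item Otherwise $q=1$, and $d$ is $2s_1-1$, $2s_1$ or $2s_1+1$. The pair $(c(s_1),c(s))$ is then $(2,5/4)$, $(3,3/2)$ or $(2+o(1),2)$, so \eqref{eq:ratio} holds unless $d=2s_1$.
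\end{itemize}

In the one remaining case, $d=2t$, $s_1=t$ and $s_2=1$, the leading terms are equal and we need the next ones. Here $\beta_1\le3\cdot2^t$, $\beta_2=t$ and $x\beta_1=o(1)$. By definition,
\[
 E(3t+1,t+1)=K_{t+1,t+1}+\overline{K_{t-1,t-1}+\overline{E(t+1,2)}} .
\]
Since $b(E(t+1,2))\ge4(t+1)$, two applications of \eqref{eq:dual} give
\begin{align*}
 b(E(3t+1,t+1))&\ge(2^{t+1}-1)^2+(2^t-1)(2^{t+2}+4t+3)-2^{2t+1}+1\\
 &=6\cdot4^t+(4t-5)2^t-4t-1 .
\end{align*}
Hence $\beta\ge3\cdot2^t+2t-3$, and \eqref{eq:merge} holds here too.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $G$ maximize $i$, either among all $d$-regular graphs on $2N$ vertices or among the bipartite ones. Then $i(G)\ge i(E(N,d))$. By Lemmas \ref{lem:basic}(iii) and \ref{lem:count}, $G$ is bipartite with $m$ components, which proves (a). These components have parts of sizes $d+s_1,\dots,d+s_m$, where the $s_r$ are nonnegative and sum to $s$. If $m\ge2$ and no component is $K_{d,d}$, then Lemma \ref{lem:merge} lets us replace two of them and increase $i(G)$. This proves (b) for $i$, and Lemma \ref{lem:bicliques} proves it for $b$.
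\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Our argument reduces the problem for even $n\ge2d$ to finitely many pairs $(N,d)$, but it does not settle those pairs, and the constant it produces is far too large for a computer search. We know of no case in which $E(N,d)$ fails to be extremal, and it would be very interesting to decide whether the exceptional edges in Theorem \ref{thm:main} are ever needed. The exact extremal graphs of odd order also remain to be found. We have not treated the range $n<2d$, which is the regular counterpart of the range that \cite{GLS15} left open and \cite{C20} resolved.

Unlike the minimum degree problem, the regular problem does not keep the same answer when the size of the independent sets is fixed. The reason is the tie at the end of Lemma \ref{lem:merge}. Take $d=2t$ and $N=5t+1$, and fix $\lambda>0$ and $y=1+\lambda$. Repeating that computation with weights shows that, as $t\to\infty$,
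\begin{align*}
 Z_{E(3t,d)+E(d+1,d)}(\lambda)&=4y^N\Big(1+\big(\tfrac32+o(1)\big)y^{-t}\Big),\\
 Z_{E(N,d)}(\lambda)&=4y^N\Big(1+\big(\tfrac y2+\tfrac1y+o(1)\big)y^{-t}\Big).
\end{align*}
For $0<\lambda<1$ the first quantity is larger, so $E(N,d)$ does not maximize the number of independent sets of every size. The unweighted count sits exactly at the point where these two graphs change places. A natural next step is to determine the extremal graphs for each $\lambda$, and then for each fixed size.

\end{document}
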